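\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\T{{\mathbb T}}
\def\cB{{\cal B}} \def\cW{{\cal W}}
\def\al{\alpha} \def\be{\beta} \def\la{\lambda}
\def\ve{\varepsilon} \def\vt{\vartheta}
\def\no{\noindent}
\def\BBox{\hspace{1mm}\vrule height6pt width5.5pt depth0pt}

\begin{document}

\title{Periodic Jacobi matrices have the widest spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Jacobi matrices on $\ell^2(\Z)$ whose elements satisfy
$a_-\le a_n\le a_+$, $b_-\le b_n\le b_+$ and are otherwise arbitrary. We prove
that every spectral gap of such a matrix is contained, with no loss at the
endpoints, in a gap of a periodic matrix obeying the same bounds. Hence the
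sharp estimate of a gap in terms of these bounds is attained by a periodic
matrix, at every energy and every coupling. If the bounds are imposed instead on
the transition probabilities of a random walk, we determine all possible gaps,
and a continuum of them occur for aperiodic matrices only. The proofs rest on a
study of the Pr\"ufer angles at the two edges of a gap.
\end{abstract}

\section{Introduction}

This paper is about the largest possible gaps in the spectrum $\sigma(H)$ of a
Jacobi matrix on $\ell^2(\Z)$,
\begin{equation}
(H\psi)_n=a_{n-1}\psi_{n-1}+b_n\psi_n+a_n\psi_{n+1}.
\end{equation}
Fix $0<a_-\le a_+$ and $b_-\le b_+$, and let $\cB$ be the set of {\it all}
such matrices with
\begin{equation}
a_-\le a_n\le a_+,\qquad b_-\le b_n\le b_+,\qquad n\in\Z .\label{box}
\end{equation}
The choice $a_\pm=1$ gives the discrete Schr\"odinger operators with potential
in a given interval. We leave aside the trivial case in which $\cB$ has one
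element.

For periodic $H$, the gaps and bands were estimated in terms of the matrix
elements by Deift and Simon \cite{DS}, Last \cite{La}, and Korotyaev and
Krasovsky \cite{KK}; see \cite{G,Ha} for later work. These results mainly concern
total widths. For an individual gap, the best possible upper estimate in terms of
(\ref{box}) is described by the function
\begin{equation}
\delta(\la)=\sup_{H\in\cB}{\rm dist}\,(\la,\sigma(H)),\qquad\la\in\R .
\label{delta}
\end{equation}

Extremal problems of this type have been studied for differential operators by
Ashbaugh and Svirsky \cite{AS}, Cox and Dobson \cite{CD}, Paul and Sutherland
\cite{PS}, Osting \cite{O}, and Kao and Osting \cite{KO}. In these works
periodicity is assumed. This leaves the question whether a quasiperiodic or
disordered medium can have a wider gap than every crystal. For planar photonic
structures it was examined numerically in \cite{R}. On a lattice there is good
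reason to expect aperiodic extremals: a gap of the free Jacobi matrix at
$2\cos\vt$ is opened in first order by the frequency $2\vt$, which is usually
incommensurate with the lattice. Moreover, the corresponding periodicity
conjecture for the maximal growth rate of matrix products \cite{LW} is false
\cite{BM}.

We show that for gaps the answer is the opposite one.

\begin{theo}\label{T1}
{\rm (Periodicity of the widest gaps)}
Let $I$ be a bounded open interval, and let $I\cap\sigma(H)=\emptyset$ for some
$H\in\cB$. Then $I\cap\sigma(H')=\emptyset$ for some periodic $H'\in\cB$.
\end{theo}

\begin{cor}\label{C1}
The supremum (\ref{delta}) is attained by a periodic matrix for every $\la$.
If $a_\pm$, $b_\pm$, $\la$ are algebraic numbers, so is $\delta(\la)$.
There is an algorithm which, given rational $a_\pm$, $b_\pm$ and rational
endpoints of $I$, decides whether $I$ is free of the spectrum of some $H\in\cB$.
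\end{cor}

\no{\bf Remarks:}
\begin{itemize}
\item The difficulty lies at the endpoints of $I$. For a compact subinterval
the statement follows from the stability of uniform hyperbolicity. The periods
obtained in that way may diverge as the subinterval exhausts $I$.
\item The theorem fails if one fixes the two parameters used in \cite{KK},
namely the convex hull $[-c,c]$ of the spectrum and the geometric mean $A$ of the
$a_n$. Indeed, let $[-c,c]\setminus I$ have capacity $A$, and let its two
components have irrational harmonic measures. This set is the spectrum of a
quasiperiodic matrix with geometric mean $A$, while every periodic spectrum
inside it has smaller capacity.
\item Maximal gap intervals of cubic graphs were studied by Koll\'ar and Sarnak
\cite{KS}, who realised two of them by periodic graphs. Theorem~\ref{T1} says
that in $\cB$ every maximal gap interval is realised periodically.
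\end{itemize}

Our proof gives neither a formula for $\delta(\la)$ nor an explicit bound for
the period. It does show that the periodic matrices in question resemble
Harper's matrix: the diagonal has a single frequency, equal to the label of the
gap.

\begin{theo}\label{T2}
{\rm (Structure of the periodic matrices)}
Let $H$ have the least period $q$ among the periodic matrices in $\cB$ with no
spectrum in $I$, and let $q>1$. Then $I$ lies in the $p$-th gap of $H$, where
$p$ and $q$ are coprime. Write $b_n=V(np/q)$, with $V$ a function on
$q^{-1}\Z/\Z$. Then
\begin{gather}
\sum_{j=1}^{q}\Bigl|V\Bigl(\frac{j+1}q\Bigr)-V\Bigl(\frac jq\Bigr)\Bigr|\le C,
\label{var}\\
\#\{1\le n\le q:\ b_-+\ve\le b_n\le b_+-\ve\}\le C/\ve,\qquad 0<\ve\le1,
\label{bang}
\end{gather}
where $C$ depends only on $a_\pm$, $b_\pm$ and a positive lower bound for the
length $|I|$.
\end{theo}

Theorem~\ref{T1} is not a general consequence of pointwise bounds. Fix
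$0<\omega<1/2$, and let $\cW$ be the set of Jacobi matrices with
\begin{equation}
b_n=0,\qquad a_n=\sqrt{\omega_n(1-\omega_{n+1})},\qquad
\omega\le\omega_n\le1-\omega .
\end{equation}
These are the symmetrised transition matrices of walks on $\Z$ which step to the
right from $n$ with probability $\omega_n$. Let $M$ be the increasing
homeomorphism of $\R$ which fixes $0$, commutes with the shift by $\pi/2$, and
satisfies $\tan M(\theta)=\frac{1-\omega}{\omega}\tan\theta$ on $(0,\pi/2)$.
Let $R_\pm(\vt)$ be the rotation number (the mean displacement per step) of the
map $\theta\mapsto M^{\pm1}(\theta)+\vt$.

\begin{theo}\label{T3}
{\rm (Gaps which require aperiodicity)}
Let $0<\vt_1<\vt_2<\pi$. The interval $(\cos\vt_2,\cos\vt_1)$ is free of the
spectrum of some $H\in\cW$ if and only if
\begin{equation}
R_-(\vt_2)\le R_+(\vt_1).\label{crit}
\end{equation}
For every irrational $\nu\in(0,1)$ there is such an interval with
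$R_-(\vt_2)=R_+(\vt_1)=\pi\nu$. It meets the spectrum of every periodic matrix
in $\cW$.
\end{theo}

The paper is arranged as follows. In Section 2 we describe a gap by the Pr\"ufer
angles at its edges; this is a form of renormalised oscillation theory
\cite{GST,Te}. In Section 3 we suppose that Theorem~\ref{T1} fails and show that
the matrix elements are then step functions of an irrational rotation. The
argument there adapts the crossing lemma of Aubry--Mather theory \cite{AL,Ma}.
That extremal coefficients take extreme values is familiar in the continuous
case \cite{AS,PS,KO}. In Section 4 we study the edge angles as functions on the
circle and obtain a monotonicity formula for a ratio of Wronskians. In Section 5
we combine it with Denjoy's distortion estimate to prove Theorem~\ref{T1}, and
then prove Corollary~\ref{C1} and Theorem~\ref{T2}. Section 6 contains the proof
of Theorem~\ref{T3}.

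\section{Preliminaries}

We use the following standard facts (see \cite{Te}).

\no 1) The spectrum of a $q$-periodic matrix is the closure of
$\{\la:|D(\la)|<2\}$, where $D$ is the trace of the transfer matrix over a
period. In the $p$-th gap, counted from the left with closed gaps included, a
real Floquet solution has $q-p$ nodes per period.

\no 2) Let $m_-(\la)$ and $m_+(\la)$ be the corner elements of the resolvents of
the restrictions of $H$ to $n\le-1$ and $n\ge0$. On an interval free of
$\sigma(H)$ they are meromorphic and increase between their poles.

\no 3) Up to an error bounded by an absolute constant, the number of eigenvalues
of a finite section of $H$ in $(\la',\la'')$ equals the difference between the
numbers of nodes, in that section, of nonzero real solutions at $\la'$ and
$\la''$.

For a real solution of $H\psi=\la\psi$ put $Y_n=(\psi_n,-a_{n-1}\psi_{n-1})^T$.
Then
\begin{equation}
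Y_{n+1}=\begin{pmatrix}a_n^{-1}&0\\0&a_n\end{pmatrix}
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}1&0\\ \la-b_n&1\end{pmatrix}Y_n .\label{Y}
\end{equation}
We split each step in two. Set
\begin{align*}
t_{2n}&=-b_n,& J_{2n}&=[-b_+,-b_-],& f_{2n}(\theta)&=\cos^2\theta,\\
t_{2n+1}&=\ln a_n,& J_{2n+1}&=[\ln a_-,\ln a_+],& f_{2n+1}(\theta)&=\sin2\theta .
\end{align*}
Thus (\ref{box}) means $t_k\in J_k$ for all $k$. Let $\Phi^k_\tau$ be the flow of
$\dot\theta=f_k(\theta)$ on $\R$. It adds $\tau$ to $\tan\theta$ if $k$ is even,
and multiplies $\tan\theta$ by $e^{2\tau}$ if $k$ is odd. By (\ref{Y}), the polar
angle $\theta_{2n}$ of $Y_n$ can be chosen so that
\begin{equation}
\theta_{k+1}=\Phi^k_{\la+t_k}\theta_k-\frac\pi2\quad(k\ {\rm even}),\qquad
\theta_{k+1}=\Phi^k_{t_k}\theta_k\quad(k\ {\rm odd}).\label{theta}
\end{equation}
These maps are strictly increasing in $\theta_k$, nondecreasing in $\la$, and
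commute with the shift by $\pi$.

Let $I=(\la_-,\la_+)$. We consider pairs $x_k=(\al_k,\be_k)$, where $\al_k$ obeys
(\ref{theta}) with $\la=\la_-$, and $\be_k$ obeys it with $\la=\la_+$ and the
same $t_k$. Flows and additions of a number act on both coordinates. The
recursion has the form
\begin{equation}
x_{k+1}=G_k\Phi^k_{t_k}x_k,\qquad t_k\in J_k,\label{rec}
\end{equation}
where $G_k$ depends only on $I$ and the parity of $k$, and acts by an increasing
diffeomorphism in each coordinate. We write
$$
(\al',\be')\preceq(\al,\be)\quad{\rm if}\quad \al'\ge\al,\ \ \be'\le\be,
$$
and use $\prec$ if both inequalities are strict. One may think of inclusion of
intervals. The maps $G_k$ and $\Phi^k_\tau$ preserve both relations.

\medskip
\no{\bf Definition.} A {\it track} is a solution $(x_k,t_k)_{k\in\Z}$ of
(\ref{rec}) with $0\le\be_k-\al_k\le\pi$ for all $k$. A {\it loop} of length
$2q>0$ is a finite solution $x_n,\dots,x_{n+2q}$ of (\ref{rec}) with
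$x_{n+2q}\preceq x_n+r\pi$ for some $r\in\Z$.

\begin{lemma}\label{Ltrack}{\rm (tracks)}
If $H\in\cB$ and $I\cap\sigma(H)=\emptyset$, there is a track whose $t_k$ are
those of $H$. There is $\ve_0>0$ such that every track satisfies
\begin{equation}
\ve_0\le\be_k-\al_k\le\pi-\ve_0 .\label{strip}
\end{equation}
The number $\ve_0$ can be chosen uniformly for $I$ in a bounded region with
$|I|$ bounded below.
\end{lemma}

\no{\it Proof.} For $\la\in I$ let $\theta^\pm(\la)$ be continuous branches of
the angle of $Y_0$ for the solutions square summable at $\pm\infty$. Then
$\tan\theta^-=a_{-1}^2m_-$ and $\cot\theta^+=m_+$, so $\theta^-$ increases and
$\theta^+$ decreases. Their difference avoids $\pi\Z$, since $I$ contains no
eigenvalue. Hence $\theta^-$ increases by at most $\pi$ on $I$. The same holds
for $\theta_k^-$ at every even $k$, and so, by (\ref{theta}), at every odd $k$.
The limits of $\theta^-_k$ at $\la_-$ and $\la_+$ form a track.

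If $\be_k=\al_k$ on a track, then (\ref{theta}) forces $\be_j=\al_j$ for all
$j<k$, and $\cos\al_j=0$ for all even $j<k$. If $\be_k=\al_k+\pi$, it likewise
forces $\cos\al_j=0$ for all even $j\ge k$. Both are impossible, because for even
$j$ the equality $\cos\al_j=0$ gives $\sin\al_{j+2}=0$. Tracks taken modulo the
addition of $\pi$ form a compact set in the product topology, invariant under
$k\mapsto k+2$. This remains true if $(\la_-,\la_+)$ varies in a compact subset
of $\{\la_-<\la_+\}$, and (\ref{strip}) follows. \BBox

\medskip
Since $\cos^2\al+\cos^2\be=1+\cos(\al+\be)\cos(\be-\al)$, on a track we have
\begin{equation}
\cos^2\al_k+\cos^2\be_k\ge1-\cos\ve_0>0 .\label{cos}
\end{equation}

\begin{lemma}\label{Lloop}{\rm (loops)}
{\rm i)} If there is a loop of length $2q$, then some $q$-periodic matrix in
$\cB$ has no spectrum in $I$.

\no{\rm ii)} Suppose that a track satisfies
\begin{equation}
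\Phi^n_\tau x_m\preceq x_n+r\pi,\qquad{\it where}\quad
m-n\in2\Z,\quad r\in\Z,\quad t_n+\tau\in J_n .\label{ret}
\end{equation}
If $m>n$, there is a loop of length $m-n$.
\end{lemma}

\no{\it Proof.} i) Repeat the $t_k$ of the loop periodically. Let $F_\la$ be the
composition of the maps (\ref{theta}) along the loop. By monotonicity in $\la$,
$$
F_\la(\al_n)\ge\al_n+r\pi,\qquad F_\la(\be_n)\le\be_n+r\pi,\qquad\la\in I .
$$
So $F_\la(\theta)=\theta+r\pi$ for some $\theta$. The transfer matrix over a
period has a real eigenvector, whence $|D|\ge2$ on the open set $I$.

ii) Follow the track from $x_{n+1}$ to $x_m$ and make one more step with the
parameter $t_n+\tau$. The result is
$G_n\Phi^n_{t_n}\Phi^n_\tau x_m\preceq x_{n+1}+r\pi$. \BBox

\medskip
Thus Theorem~\ref{T1} reduces to the statement
\begin{equation}
\mbox{\it if there is a track, then there is a loop.}\label{main}
\end{equation}

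\section{Crossings and ordering}

From here until the end of the proof of Theorem~\ref{T1} we assume that
{\it there is a track but no loop}.

In the compact space of tracks modulo $\pi$, choose a minimal nonempty closed set
$Z$ invariant under $k\mapsto k\pm2$. Every track in $Z$ is recurrent in both
directions, and visits every nonempty open subset of $Z$ infinitely often in both
directions. Fix a track $(x_k,t_k)$ in $Z$. It has two properties:

\medskip
\no(A) (\ref{ret}) is impossible for $m>n$;

\no(B) (\ref{ret}) with $\prec$ in place of $\preceq$ is impossible for all
$m,n$.

\medskip\no
The first is Lemma~\ref{Lloop}. The second follows from the first, since by
recurrence $x_m$ can be approximated modulo $\pi$ by $x_{m'}$ with $m'>n$ of the
same parity.

\begin{lemma}\label{Lorder}{\rm (ordering)}
The limit $\nu=\lim_{n\to\infty}\al_{2n}/\pi n=\lim_{n\to\infty}\be_{2n}/\pi n$
exists and is irrational. On the group $\Gamma=\Z\nu+\Z$ define the hull
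functions
$$
x_k(n\nu+r)=x_{k+2n}+r\pi,\qquad t_k(n\nu+r)=t_{k+2n}.
$$
Both coordinates $\al_k(\xi)$, $\be_k(\xi)$ of $x_k(\xi)$ are strictly increasing
in $\xi\in\Gamma$.
\end{lemma}

\no{\it Proof.} i) Let $m=n+2l$, $l\ge1$, $r\in\Z$. For $\tau$ between $0$ and
$t_m-t_n$ put
$$
d(\tau)=\Phi^n_\tau x_m-x_n-r\pi\in\R^2 .
$$
Both $t_n+\tau$ and $t_m-\tau$ lie in $J_n$. By (A), $d(\tau)$ is not in
$[0,\infty)\times(-\infty,0]$. Nor is it in $(-\infty,0)\times(0,\infty)$, for
then $\Phi^n_{-\tau}x_n\prec x_m-r\pi$, contrary to (B). By continuity,
$d(\tau)$ stays in one of the two sets $\pm([0,\infty)^2\setminus\{0\})$. Take
$\tau=t_m-t_n$ and apply $G_n\Phi^n_{t_n}$. We find that
$x_{m+1}-x_{n+1}-r\pi$ lies in the same set as $d(0)$. Thus
\begin{equation}
e(l,r)\,(x_{k+2l}-x_k-r\pi)\in[0,\infty)^2\setminus\{0\}\quad
\mbox{for all }k,\label{sign}
\end{equation}
with a sign $e(l,r)=\pm1$ independent of $k$.

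ii) For every $l$ there is $r$ with $e(l,r)=1$ and $e(l,r+1)=-1$. The increments
of $x_k$ are bounded, so all limit points of $\al_{2n}/\pi n$ and
$\be_{2n}/\pi n$ lie in $[r/l,(r+1)/l]$. Hence $\nu$ exists, and
$e(l,r)(l\nu-r)\ge0$ for all $l,r$.

Suppose that $l\nu=r$. By (\ref{sign}), both coordinates of $x_{2lj}-jr\pi$ are
monotone in $j\ge1$. They are bounded, because $e(jl,jr\mp1)=\pm1$. So this
sequence converges to some $x$. A limit point of the corresponding blocks of $2l$
parameters $t_k$ takes $x$ to $x+r\pi$, which gives a loop. Therefore $\nu$ is
irrational and $e(l,r)={\rm sign}(l\nu-r)$. This means that the hull functions
$\al_k,\be_k$ are nondecreasing.

iii) Suppose that $\be_k$ is constant on the points of $\Gamma$ in an open
interval. Choose $\xi=n\nu+r$ and $\xi'=n'\nu+r'$ in that interval with $n'>n$
and $\xi'>\xi$. Then $x_k(\xi')\preceq x_k(\xi)$, contrary to (A). For $\al_k$
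choose $n'>n$ and $\xi'<\xi$ instead. \BBox

\medskip
In particular, the $\al_k$ with $k$ of one parity are distinct modulo $\pi$, and
so are the $\be_k$. Hence
\begin{equation}
f_k(\al_k)f_k(\be_k)\ne0\quad\mbox{for all but finitely many }k.\label{nz}
\end{equation}

\begin{lemma}\label{Lstep}{\rm (step functions)}
Each $t_k(\xi)$ is an endpoint of $J_k$. The function $t_k(\xi)$ is piecewise
constant, with finitely many discontinuities modulo $1$.
\end{lemma}

\no{\it Proof.} Suppose that some $t_n$ is interior to $J_n$. By recurrence and
(\ref{nz}), we may assume that $f_n(\al_n)\ne0$. Choose $n=n_0<n_1<\dots$ of the
same parity and points $y_j\in x_{n_j}+\pi\Z$ such that $y_0=x_n$, $y_j\to x_n$
and $t_{n_j}\to t_n$. Passing to a subsequence, we find $\tau_j\to0$, $\tau_0=0$,
with
$$
\Phi^n_{\tau_j}y_j=(\al_n,h_j),\qquad h_j\to h_0=\be_n .
$$
If $h_j\le h_0$ infinitely often, take $i=0$ and a large such $j$. Otherwise take
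$i$ large and then $j>i$ with $h_j\le h_i$. In both cases
$\Phi^n_{\tau_j-\tau_i}y_j\preceq y_i$ and $t_{n_i}+\tau_j-\tau_i\in J_n$,
contrary to (A). This proves the first claim.

For the second it suffices, by compactness, to show that $t_k$ is constant near
any $\xi_0\in\R$ on each side. Let $\xi\in\Gamma$ tend to $\xi_0$ from one side.
Then $x_k(\xi)$ has a limit $x^*=(\al^*,\be^*)$, and $x_{k+1}(\xi)$ has a limit
too. Suppose that two values $t\ne t'$ of $t_k(\xi)$ occur arbitrarily close to
$\xi_0$. Then $\Phi^k_tx^*=\Phi^k_{t'}x^*$, so $f_k(\al^*)=f_k(\be^*)=0$. By
(\ref{strip}), $k$ is odd and $\be^*=\al^*+\pi/2$.

For $\xi$ near $\xi_0$, the numbers $\al_k(\xi)-\al^*$ and $\be_k(\xi)-\be^*$ are
small, nonzero and of one fixed sign. So $f_k(\al_k(\xi))$ has a fixed sign $s$,
and $f_k(\be_k(\xi))$ has the sign $-s$. Thus
$\Phi^k_{s\tau}x_k(\xi)\prec x_k(\xi)$ for $\tau>0$. By (B) with $m=n$, we have
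$t_k(\xi)+s\tau\notin J_k$ for all $\tau>0$. This determines $t_k(\xi)$, a
contradiction. \BBox

\medskip
By these lemmas, the one-sided limits $(x_k(\xi\pm0),t_k(\xi\pm0))_{k\in\Z}$
exist for all $\xi\in\R$. They are tracks in $Z$. We define the hull functions on
$\R\setminus\Gamma$ by their limits from the right. Then, for all real $\xi$,
\begin{equation}
x_k(\xi+1)=x_k(\xi)+\pi,\quad x_{k+2}(\xi)=x_k(\xi+\nu),\quad
t_{k+2}(\xi)=t_k(\xi+\nu).\label{hull}
\end{equation}

Call an index $k$ {\it free} for a track if there is a sign $s$ such that
$$
sf_k(\al_k)>0,\qquad t_k+s\tau\in J_k\quad\mbox{for small }\tau>0 .
$$
Replacing $t_k$ by $t_k+s\tau$ then increases $\al_{k+1}$ strictly.

The problem has the symmetry $b_n\mapsto-b_n$, $I\mapsto-I$, which changes $\cB$
accordingly. On solutions of (\ref{rec}) it acts by
\begin{equation}
(\al_k,\be_k)\mapsto(-\be_k,-\al_k)-\pi\lceil k/2\rceil .\label{refl}
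\end{equation}
It takes tracks to tracks, loops to loops, and minimal sets to minimal sets.

\begin{lemma}\label{Lfree}{\rm (free indices)}
After applying (\ref{refl}) if necessary, every track in $Z$ has free indices
tending to $+\infty$ and to $-\infty$.
\end{lemma}

\no{\it Proof.} Being free is an open condition, so by minimality one free index
of one track is enough. It suffices to find $k$ such that $J_k$ is not a point
and $f_k(\al_k)f_k(\be_k)>0$. Indeed, let $s$ point from $t_k$ into $J_k$. Either
$sf_k(\al_k)>0$, or $sf_k(\be_k)<0$. In the second case $k$ is free for the
reflected track.

If $b_-<b_+$, any large even $k$ will do, by (\ref{nz}). Otherwise $a_-<a_+$.
Suppose then that $\sin2\al_k\sin2\be_k<0$ for all large odd $k$. Let
$N(\theta)$ be the integer nearest to $\theta/\pi$. For large $n$, (\ref{theta})
shows that $N(\al_{2n+2})-N(\al_{2n})$ equals $-1$ if $\sin2\al_{2n+1}>0$, and
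equals $0$ otherwise. The same holds for $\be$. So $N(\al_{2n})+N(\be_{2n})$
drops by exactly $1$ at each step. This gives $\nu=-1/2$, contrary to
Lemma~\ref{Lorder}. \BBox

\medskip
From now on we assume that this reflection has been made if needed.

\section{Properties of the hull functions}

Write $\al(\xi)=\al_0(\xi)$, $\be(\xi)=\be_0(\xi)$ and $\T=\R/\Z$.

\begin{lemma}\label{Ljump}{\rm (jumps)}
The function $\be$ has finitely many jumps modulo $1$.
\end{lemma}

\no{\it Proof.} Let $\be$ jump at $\xi$. In this proof $(x_k,t_k)$ and
$(x'_k,t'_k)$ denote the tracks at $\xi-0$ and $\xi+0$, so that $\be_0<\be_0'$.
The jumps of a monotone function over a period are summable. Hence, by
(\ref{hull}),
\begin{equation}
x'_k-x_k\to0\quad\mbox{as }k\to\pm\infty .\label{as}
\end{equation}

Suppose that $t_k=t_k'$ for all $k\ge0$. Take a free index $n<0$ of the first
track. Start at $x_n$, move $t_n$ slightly in the free direction, and keep the
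other $t_k$. At time $0$ we reach a point $\prec(\al_0,\be_0')$. By continuity
this is still true if we start at a nearby point $y$ with $x_n\prec y$. At any
time $m\ge0$ we are then at a point $\prec(\al_m,\be'_m)$. By recurrence and
(\ref{as}), there are $r\in\Z$ and a large $m$ of the parity of $n$ with
$(\al_m,\be'_m)\prec y+r\pi$. This gives a loop.

Suppose that $t_k=t'_k$ for all $k<0$. Take a free index $n\ge0$ of the second
track. Start at $(\al'_m,\be_m)$ with $m<0$, and use the parameters $t'_k$, with
$t'_n$ moved slightly in the free direction. We pass through $(\al_0',\be_0)$,
and at time $n+1$ we reach a point $y\prec x'_{n+1}$ which does not depend on
$m$. By backward recurrence and (\ref{as}), there are $r\in\Z$ and $m<0$ of the
parity of $n+1$ with $y\prec(\al'_m,\be_m)+r\pi$. This again gives a loop.

Therefore $\xi+i\nu$ and $\xi+j\nu$ are discontinuities of the function
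$(t_0,t_1)$ for some $i<0\le j$. There are finitely many pairs of discontinuities
modulo $1$, and each pair determines $j-i$. So there are finitely many
possibilities for $\xi$ modulo $1$. \BBox

\begin{lemma}\label{Llip}{\rm (comparison of the edges)}
There are a finite set $\Sigma\subset\T$ and a constant $C_1\ge1$ such that, on
every interval not meeting $\Sigma$, the functions $t_0,t_1$ are constant, $\be$
is continuous, and
\begin{equation}
\be(\xi')-\be(\xi)\le C_1(\al(\xi')-\al(\xi)),\qquad\xi<\xi'.\label{lip}
\end{equation}
\end{lemma}

\no{\it Proof.} Let $k\ge0$ be a free index of our fixed track, with sign $s$.
Choose an open interval $U\ni\al_k$ and $c>0$ such that $sf_k\ge c$ on $U$ and
$|U|<c|J_k|$. By recurrence and Lemma~\ref{Lstep}, infinitely many
$\xi\in\Gamma$ satisfy $\al_k(\xi)\in U$ and $t_k(\xi)=t_k$. They form a bounded
set, so two of them lie in one interval of constancy of $t_k(\xi)$. Both
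conditions hold on the open interval $\Delta$ between these two points.

Let $\xi<\xi'$ lie in $\Gamma\cap\Delta$. The flow $\Phi^k_{s\tau}$ carries
$\al_k(\xi)$ to $\al_k(\xi')$ in a time
$$
\tau_0\le(\al_k(\xi')-\al_k(\xi))/c<|J_k| .
$$
For $\tau$ slightly larger than $\tau_0$ we have $t_k+s\tau\in J_k$, so (B) gives
$\Phi^k_{s\tau}\be_k(\xi)\ge\be_k(\xi')$. As $|f_k|\le1$, we obtain
$$
\be_k(\xi')-\be_k(\xi)\le(\al_k(\xi')-\al_k(\xi))/c .
$$
By taking limits, this holds for all real $\xi<\xi'$ in $\Delta$.

Finitely many arcs $\Delta-j\nu$, $0\le j\le j_0$, cover $\T$. Let $\Sigma$
consist of their endpoints, the discontinuities of $t_0,\dots,t_{k+2j_0+1}$, and
the jumps of $\be$. On an interval not meeting $\Sigma$, the last inequality
holds with $k+2j$ in place of $k$ for some $j\le j_0$. There $\al_{k+2j}$ and
$\be_{k+2j}$ are the images of $\al$ and $\be$ under fixed maps with uniformly
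bounded bi-Lipschitz constants. This gives (\ref{lip}). \BBox

\medskip
Let $U_n(\xi)$ and $V_n(\xi)$ be the solutions of (\ref{Y}) with the parameters
$t_k(\xi)$, at $\la_-$ and $\la_+$ respectively, which start from the unit
vectors with angles $\al(\xi)$ and $\be(\xi)$. Their angles are $\al(\xi+n\nu)$
and $\be(\xi+n\nu)$. Put
$$
g_n(\xi)=2\ln\frac{|U_n(\xi)|}{|V_n(\xi)|}.
$$
The next lemma says that the transfer matrices at the two edges bend angles in
opposite directions.

\begin{lemma}\label{LW}{\rm (monotonicity)}
There are $\ve_1,c_2,C_2>0$ with the following property. Let $\xi<\xi'$ and put
$$
A_j=\al(\xi'+j\nu)-\al(\xi+j\nu),\qquad B_j=\be(\xi'+j\nu)-\be(\xi+j\nu).
$$
If $[\xi,\xi']+j\nu$ does not meet $\Sigma$ and $A_j\le\ve_1$ for $0\le j\le n$,
then
\begin{equation}
g_n(\xi')-g_n(\xi)\ge c_2\sum_{j=0}^{n-1}B_j-C_2(A_0+A_n).\label{mono}
\end{equation}
\end{lemma}

\no{\it Proof.} Primes refer to $\xi'$. Let $[\cdot,\cdot]$ be the determinant,
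and let $u_j,v_j$ be the first components of $U_j,V_j$. The matrix elements for
$\xi$ and $\xi'$ agree in the range considered. By (\ref{Y}), the Wronskians
$W_j=[U_j,V'_j]$ and $\widetilde W_j=[U'_j,V_j]$ satisfy
$$
W_{j+1}=W_j+|I|u_jv_j',\qquad \widetilde W_{j+1}=\widetilde W_j+|I|u_j'v_j .
$$
They are positive if $\ve_1$ is small, by (\ref{strip}) and the bound
$B_j\le C_1A_j$. Any four vectors satisfy
$$
uv'[U',V]-u'v[U,V']=-uu'[V,V']-vv'[U,U'] .
$$
Hence the ratio $Q_j=W_j/\widetilde W_j$ obeys
\begin{equation}
\frac{Q_{j+1}}{Q_j}=1-|I|\,
\frac{u_ju_j'[V_j,V_j']+v_jv_j'[U_j,U_j']}{W_j\widetilde W_{j+1}} .\label{Q}
\end{equation}
Divide the numerator and the denominator by $|U_j||U_j'||V_j||V_j'|$. The
denominator becomes positive and bounded above. With $\al,\al',\be,\be'$ standing
for the angles of the four vectors, the numerator becomes
\begin{align*}
&\cos\al\cos\al'\sin B_j+\cos\be\cos\be'\sin A_j\\
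&\qquad\ge\cos^2\al\,\sin B_j+\cos^2\be\,\sin A_j-2A_jB_j
\ge\Bigl(\frac{1-\cos\ve_0}{2C_1}-2\ve_1\Bigr)B_j ,
\end{align*}
where we used (\ref{cos}) and (\ref{lip}). For small $\ve_1$ it follows that
$\ln Q_n-\ln Q_0\le-c\sum_{j<n}B_j$ with $c>0$. On the other hand, by
(\ref{strip}),
$$
\ln Q_j=\frac{g_j(\xi)-g_j(\xi')}2+\ln\frac{\sin(\be'-\al)}{\sin(\be-\al')}
=\frac{g_j(\xi)-g_j(\xi')}2+O(A_j).
$$
Since $g_0=0$, we obtain (\ref{mono}). \BBox

\section{Periodic gaps}

{\it Proof of Theorem~\ref{T1}.} We shall show that $g_n$ is the increment of a
measurable function along the rotation, and that this contradicts (\ref{mono}).

i) Add to $\Sigma$ the finitely many points where $\al$ jumps by at least
$\ve_1/2$. Then $\al$ varies by less than $\ve_1$ on every sufficiently short arc
not meeting $\Sigma$. Let $\mu$ be the restriction of the Stieltjes measure
$d\be$ to $\T\setminus\Sigma$. It has no atoms, it is positive on open arcs by
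Lemma~\ref{Lorder}, and $\mu\le C_1\,d\al$ by Lemma~\ref{Llip}. By the
differentiation theorem for Radon measures \cite[Theorem 2.12]{Mat}, the limit
$$
\varphi(\xi)=\lim_{h\downarrow0}
\frac{\mu([\xi-h,\xi+h])}{d\al([\xi-h,\xi+h])}
$$
exists $d\al$-almost everywhere and is the density of $\mu$. In particular,
$0<\varphi<\infty$ holds $\mu$-almost everywhere.

Suppose that $\xi+j\nu\notin\Sigma$ for $0\le j\le n$. Near $\xi$, the functions
$\al(\cdot+n\nu)$ and $\be(\cdot+n\nu)$ are the images of $\al$ and $\be$ under
the actions of two fixed unimodular matrices on angles. The derivative of the
action of such a matrix $X$ at a unit vector $Y$ is $|XY|^{-2}$. Therefore
\begin{equation}
\ln\varphi(\xi+n\nu)-\ln\varphi(\xi)=g_n(\xi),\label{cob}
\end{equation}
provided that $\al$ is continuous at $\xi$ and $0<\varphi(\xi)<\infty$.

ii) Take an arc of small length $h$. Cut it at the points whose orbits under the
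rotation by $\nu$ hit $\Sigma$, or an endpoint of the arc, before returning to
its interior. We get at most $\#\Sigma+3$ open arcs. The successive images of one
of them before the first return form a {\it tower}, and we call these images its
{\it floors}. The floors of all the towers are disjoint, do not meet $\Sigma$,
have length at most $h$, and cover $\T$ up to a finite set. So some tower has
$\mu$-measure at least
$$
m=\mu(\T)/(\#\Sigma+3)>0 .
$$

The logarithms of the derivatives of the maps (\ref{theta}) are uniformly
Lipschitz, and the images of the floors under $\be$ have total length at most
$\pi$. Summing along a tower gives Denjoy's estimate: the translation between two
floors of a tower changes the relative $\mu$-measure of any subset by at most a
factor $C_3$, which does not depend on $h$.

iii) Put $\eta=1/(4+4C_3)$. By Lusin's theorem there is a compact set
$K\subset\T\setminus\Sigma$ with $\mu(\T\setminus K)<\eta m/4$, such that $\al$
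is continuous at every point of $K$, and $\ln\varphi$ is finite and continuous on
$K$. The set $K$ does not depend on $h$. Call a floor $F$ good if
$\mu(F\setminus K)\le\eta\mu(F)$. The other floors have total measure at most
$m/4$. For small $h$, every floor has measure less than $m/4$.

In a tower of measure at least $m$, let $F$ and $F+n\nu$ be the first and the
last good floors. Then
$$
\sum_{j=0}^{n-1}\mu(F+j\nu)\ge m/2 .
$$
The points $\xi\in F$ with $\xi\notin K$ or $\xi+n\nu\notin K$ have relative
measure at most $\eta+C_3\eta=1/4$. Divide $F$ into three arcs of equal measure.
We can choose $\xi$ in the first arc and $\xi'$ in the third so that $\xi$,
$\xi'$, $\xi+n\nu$, $\xi'+n\nu$ all lie in $K$. Then
$B_j\ge\mu(F+j\nu)/(3C_3)$, and (\ref{mono}), (\ref{cob}) give
$$
\ln\frac{\varphi(\xi'+n\nu)}{\varphi(\xi+n\nu)}
-\ln\frac{\varphi(\xi')}{\varphi(\xi)}+C_2(A_0+A_n)\ge\frac{c_2m}{6C_3}.
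$$
Since $|\xi'-\xi|\le h$, the left-hand side tends to zero with $h$, by uniform
continuity on $K$. The right-hand side is a positive constant. This contradiction
proves (\ref{main}) and the theorem. \BBox

\medskip
{\it Proof of Corollary~\ref{C1}.} The set $\cB$ is compact in the strong
operator topology, and the inequality $\|(H-\la)\psi\|\ge\delta\|\psi\|$ passes
to strong limits. So the supremum (\ref{delta}) is attained. By
Theorem~\ref{T1}, it is attained by a matrix of some period $q$.

For fixed $q$, the existence of a $q$-periodic matrix in $\cB$ with $|D|\ge2$ on
$I$ is a first-order statement about the real field. By Tarski's quantifier
elimination \cite{Ta}, it is equivalent to an effectively computable Boolean
combination of polynomial inequalities in $a_\pm,b_\pm,\la_\pm$ with integer
coefficients. This shows that $\delta(\la)$ is algebraic for algebraic data.

For fixed $N$, consider also the following first-order statement: there are
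$a_n,b_n$ as in (\ref{box}) and solutions $U_n,V_n$ of (\ref{Y}) at
$\la_-,\la_+$ with $[U_n,V_n]>0$ for $|n|\le N$. If there is a track, this holds
for all $N$ by (\ref{strip}). Conversely, $0<\be_{2n}-\al_{2n}<\pi$ implies
$0<\be_{2n+2}-\al_{2n+2}<2\pi$. So positive Wronskians keep this difference in
$(0,\pi)$. If the statement holds for all $N$, compactness gives a track.

Now test the first statement for $q=1,2,\dots$ and the negation of the second for
$N=1,2,\dots$, in turn. By (\ref{main}) and Lemmas \ref{Ltrack}, \ref{Lloop},
exactly one of the two searches succeeds, and this decides the question. \BBox

\medskip
{\it Proof of Theorem~\ref{T2}.} Testing $H$ on long constant and alternating
vectors gives $\sup\sigma(H)\ge b_-+2a_-$ and $\inf\sigma(H)\le b_+-2a_-$. If $I$
lay above or below $\sigma(H)$, a constant matrix in $\cB$ would therefore have
no spectrum in $I$. As $q>1$, the interval lies in the $p$-th gap with $0<p<q$.
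In particular $I\subset[b_--2a_+,b_++2a_+]$. So $\ve_0$, and all constants below,
depend only on the quantities named in the theorem.

The track constructed in Lemma~\ref{Ltrack} comes from Floquet solutions, whence
$$
x_{k+2q}=x_k+(p-q)\pi .
$$
There is no loop of length less than $2q$. By periodicity and
Lemma~\ref{Lloop}, (\ref{ret}) is impossible whenever $m-n\notin2q\Z$. So part i)
of the proof of Lemma~\ref{Lorder} gives (\ref{sign}) for all $l\ge1$ not
divisible by $q$. Summing it over $k=0,2l,\dots,2l(q-1)$, we get
$$
e(l,r)\bigl(l(p-q)-rq\bigr)>0 .
$$
Thus $q$ does not divide $lp$ for $0<l<q$, that is, $p$ and $q$ are coprime.
Moreover, both coordinates of $x_{k+2n}+r\pi$ are nondecreasing functions of
$n(p-q)/q+r\in q^{-1}\Z$, and they increase by $\pi$ over a unit interval.

In bounded time the flow $\Phi^0_\tau$ keeps the region (\ref{strip}) inside a
region of the same form. There the speed of one of the coordinates is bounded
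below, by (\ref{cos}), and both speeds are nonnegative. Hence (\ref{rec}) gives
$$
|b_m-b_n|\le C\bigl(|x_{2m}-x_{2n}-r\pi|+|x_{2m+1}-x_{2n+1}-r\pi|\bigr).
$$
Summing over neighbouring points of $q^{-1}\Z$ in a period proves (\ref{var}).

Let $m\ne n$ be two sites counted in (\ref{bang}). Suppose that
$|x_{2m}-x_{2n}-r\pi|<c\ve$ for some $r$, with $c$ small. By the same bound on
the speed, there is $|\tau|\le\ve$ such that $\Phi^0_\tau x_{2m}$ and
$x_{2n}+r\pi$ have a common coordinate. Then $\Phi^0_\tau x_{2m}\preceq
x_{2n}+r\pi$ or $\Phi^0_{-\tau}x_{2n}\preceq x_{2m}-r\pi$. Both are excluded
cases of (\ref{ret}). So the points belonging to these sites are
$c\ve$-separated on a monotone chain of total length at most $2\pi$. This proves
(\ref{bang}). \BBox

\section{Aperiodic gaps}

For the class $\cW$ the analogue of Lemma~\ref{Lfree} fails. The two edge angles
can stay in adjacent quadrants forever, with any rotation number.

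\medskip
{\it Proof of Theorem~\ref{T3}.} For $H\in\cW$, a positive diagonal change of
variables turns $H\psi=\la\psi$ into
$$
\omega_n\psi_{n+1}+(1-\omega_n)\psi_{n-1}=\la\psi_n .
$$
Let $\la=\cos\vt$, $0<\vt<\pi$, and let $\theta_n$ be the angle of the vector
$(\psi_n,(\psi_{n-1}-\la\psi_n)/\sin\vt)$. The next such vector is obtained by
multiplying the second component by $(1-\omega_n)/\omega_n$ and then rotating by
$\vt$. Thus
\begin{equation}
\theta_{n+1}=\Phi^1_{t_n}\theta_n+\vt,\qquad
t_n=\frac12\ln\frac{1-\omega_n}{\omega_n}\in[-T,T],\qquad
T=\frac12\ln\frac{1-\omega}{\omega}.\label{walk}
\end{equation}
The number of nodes of $\psi$ between $n$ and $m>n$ is
$(\theta_m-\theta_n)/\pi+O(1)$. Note that
\begin{equation}
M^{-1}\le\Phi^1_t\le M\quad(|t|\le T),\qquad
M^{\pm1}=\Phi^1_{\pm(-1)^jT}\quad\mbox{on }
\Bigl[\frac{j\pi}2,\frac{(j+1)\pi}2\Bigr].\label{M}
\end{equation}
The functions $R_\pm$ are continuous and nondecreasing, with $R_\pm(0)=0$ and
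$R_\pm(\pi)=\pi$ (see \cite{KH} for rotation numbers). Put
$I=(\cos\vt_2,\cos\vt_1)$.

i) Let $I\cap\sigma(H)=\emptyset$. Cutting two bonds is a perturbation of rank at
most four, so finite sections of $H$ have at most four eigenvalues in $I$. By
fact 3) of Section 2, the solutions of (\ref{walk}) with $\theta_0=0$ satisfy
$\theta_n(\vt_2)-\theta_n(\vt_1)=O(1)$ for $n>0$. By (\ref{M}),
\begin{equation}
nR_-(\vt_2)-O(1)\le\theta_n(\vt)\le nR_+(\vt_1)+O(1),\qquad
\vt_1\le\vt\le\vt_2 .\label{sand}
\end{equation}
This gives (\ref{crit}).

ii) Let (\ref{crit}) hold, and take $\rho$ between its two sides. Choose
$\vt_1'\le\vt_1$ and $\vt_2'\ge\vt_2$ with $R_+(\vt_1')=\rho=R_-(\vt_2')$. Put
$j_n=\lfloor2n\rho/\pi\rfloor$.

An increasing homeomorphism which commutes with the shift by $\pi/2$ and has
rotation number $\rho$ has an orbit $y_n$ with $\lfloor2y_n/\pi\rfloor=j_n$ for
all $n\in\Z$. If $\rho/\pi$ is irrational, take $y_0=0$. Otherwise take for $y_0$
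the least nonnegative point in the full lift of a periodic orbit. Hence there are
orbits $\al_n$ of $M+\vt_1'$ and $\be_n$ of $M^{-1}+\vt_2'$ with
$$
\lfloor2\al_n/\pi\rfloor=j_n,\qquad\lfloor2\be_n/\pi\rfloor=j_n+1 .
$$
Define $H\in\cW$ by $t_n=(-1)^{j_n}T$. By (\ref{M}), both $\al_n$ and $\be_n$
obey (\ref{walk}) with these $t_n$, for $\vt=\vt_1'$ and $\vt=\vt_2'$
respectively. Also $0<\be_n-\al_n<\pi$.

For $\vt\in[\vt_1,\vt_2]$, a solution of (\ref{walk}) which starts between
$\al_n$ and $\be_n$ stays between them. By fact 3), the number of eigenvalues in
$I$ is bounded over all finite sections of $H$. So $I$ contains no essential
spectrum. Every finite block of the sequence $t_n$ recurs infinitely often, so
the whole spectrum is essential. Thus $I\cap\sigma(H)=\emptyset$.

iii) Let $\rho=\pi\nu$ with $\nu\in(0,1)$ irrational. We have $M(\theta)\ge\theta$,
with equality only on $\frac\pi2\Z$. So the second iterate of $M+\rho$ moves
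every point by more than $2\rho$, and $R_+(\rho)>\rho$. In the same way
$R_-(\rho)<\rho$. Hence there are $0<\vt_1<\rho<\vt_2<\pi$ with
$R_+(\vt_1)=R_-(\vt_2)=\rho$. If $H\in\cW$ has no spectrum in the corresponding
interval $I$, then by (\ref{sand}) its solutions have nodes of density $\nu$ for
$\la\in I$. For a periodic matrix this density is rational. \BBox

\begin{thebibliography}{99}

\bibitem{AS} M. S. Ashbaugh, R. Svirsky, Periodic potentials with minimal energy
bands, Proc. Amer. Math. Soc. 114 (1992), 69--77.

\bibitem{AL} S. Aubry, P. Y. Le Daeron, The discrete Frenkel--Kontorova model and
its extensions I, Physica D 8 (1983), 381--422.

\bibitem{BM} T. Bousch, J. Mairesse, Asymptotic height optimization for topical
IFS, Tetris heaps, and the finiteness conjecture, J. Amer. Math. Soc. 15 (2002),
77--111.

\bibitem{CD} S. J. Cox, D. C. Dobson, Maximizing band gaps in two-dimensional
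photonic crystals, SIAM J. Appl. Math. 59 (1999), 2108--2120.

\bibitem{DS} P. Deift, B. Simon, Almost periodic Schr\"odinger operators III,
Commun. Math. Phys. 90 (1983), 389--411.

\bibitem{GST} F. Gesztesy, B. Simon, G. Teschl, Zeros of the Wronskian and
renormalized oscillation theory, Amer. J. Math. 118 (1996), 571--594.

\bibitem{G} L. Golinskii, On stability in the Borg--Hochstadt theorem for
periodic Jacobi matrices, arXiv:1704.03679.

\bibitem{Ha} B. Hatino\u{g}lu, Spectral bounds for periodic Jacobi matrices,
arXiv:2311.15136.

\bibitem{KO} C.-Y. Kao, B. Osting, Extremal spectral gaps for periodic
Schr\"odinger operators, ESAIM Control Optim. Calc. Var. 25 (2019), Art. 40.

\bibitem{KH} A. Katok, B. Hasselblatt, {\it Introduction to the modern theory of
dynamical systems}, Cambridge University Press, 1995.

\bibitem{KS} A. J. Koll\'ar, P. Sarnak, Gap sets for the spectra of cubic graphs,
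Comm. Amer. Math. Soc. 1 (2021), 1--38.

\bibitem{KK} E. Korotyaev, I. V. Krasovsky, Spectral estimates for periodic
Jacobi matrices, Commun. Math. Phys. 234 (2003), 517--532.

\bibitem{LW} J. C. Lagarias, Y. Wang, The finiteness conjecture for the
generalized spectral radius of a set of matrices, Linear Algebra Appl. 214
(1995), 17--42.

\bibitem{La} Y. Last, On the measure of gaps and spectra for discrete 1D
Schr\"odinger operators, Commun. Math. Phys. 149 (1992), 347--360.

\bibitem{Ma} J. N. Mather, Existence of quasi-periodic orbits for twist
homeomorphisms of the annulus, Topology 21 (1982), 457--467.

\bibitem{Mat} P. Mattila, {\it Geometry of sets and measures in Euclidean
spaces}, Cambridge University Press, 1995.

\bibitem{O} B. Osting, Bragg structure and the first spectral gap, Appl. Math.
Lett. 25 (2012), 1926--1930.

\bibitem{PS} P. Paul, B. Sutherland, Bandgap extremization: some exact results,
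arXiv:math-ph/0112047.

\bibitem{R} M. C. Rechtsman, H.-C. Jeong, P. M. Chaikin, S. Torquato,
P. J. Steinhardt, Optimized structures for photonic quasicrystals, Phys. Rev.
Lett. 101 (2008), 073902.

\bibitem{Ta} A. Tarski, {\it A decision method for elementary algebra and
geometry}, University of California Press, 1951.

\bibitem{Te} G. Teschl, {\it Jacobi operators and completely integrable nonlinear
lattices}, Math. Surveys Monogr. 72, Amer. Math. Soc., 2000.

\end{thebibliography}

\end{document}
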